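\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{center}
{\bf\large OPTIMAL BOUNDS AND INVERSE PROBLEM FOR THE DEPHASING OF LOCAL VIBRATIONS IN ADSORBED MOLECULAR LATTICES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A high--frequency local vibration coupled biquadratically to a band of low--frequency modes of an adsorbed lattice is treated at arbitrary temperature and anharmonicity, with no model for the dispersion law. We determine which line shifts and widths such a lattice can produce. For a band narrow compared with $k_BT$, a given shift and width are realizable if and only if the band width and the anharmonicity coefficient reach two explicit thresholds. The temperature dependence of the shift and width fixes the band edges, but in general it fixes neither the magnitude nor the sign of the anharmonicity; all lattices with the same dependence are found. The restriction imposed by the band width holds at finite times as well, up to logarithmic terms. The results give dispersion--independent limits for the parameters of the CO$_2$ monolayer on NaCl(100).
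\end{abstract}

\vspace{5mm}

Thermal broadening of the stretch lines of adsorbed molecules is usually ascribed to dephasing by low--frequency translational or orientational modes [1,2]. For an isolated molecule, whose low--frequency mode is damped by the substrate, this exchange model has exact solutions [3,4]. In a dense monolayer the vibrations of different molecules are coupled [5,6], and a low--frequency excitation leaves a molecule mainly through its neighbours. This case was studied by Kuzmenko and Rozenbaum [7]. They expressed the low--temperature shift $\Delta\Omega$ and width $2\Gamma$ through the distribution function $\varrho(\omega)$ of a narrow low--frequency band of width $\Delta\omega$. To second order in the anharmonicity coefficient $\gamma$ their result reads
\begin{equation}
\Delta\Omega=\gamma n,\qquad
2\Gamma=\frac{2\pi\gamma^2n}{\eta_{\rm eff}},\qquad
\eta_{\rm eff}=\left[\int\varrho^2d\omega\right]^{-1}\le\Delta\omega,
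\tag{1}
\end{equation}
where $n$ is the Bose factor. With a model dispersion law they then extracted $\gamma$ and $\Delta\omega$ from measured spectra.

The restriction to low temperatures can be lifted by known methods. The nonperturbative theory of zero--phonon lines gives the shift and width as integrals of a logarithm and shows that the broadening saturates at strong coupling [8,9]. A similar formula holds for an impurity in a Fermi gas [10], and the whole profile can be computed numerically from cumulants or determinants [11--13]. These calculations start from a prescribed spectrum of the bath. For an adsorbed lattice that spectrum is the unknown, and the fitted parameters depend on the form chosen for it. The only relation for this lattice model that we know to be free of such a choice is the second--order inequality in Eq.~(1).

In this paper we obtain the exact relations. They are the necessary and sufficient conditions (10) and (14) on the shift and width, the classification (19) of lattices that cannot be distinguished by these quantities, and the finite--time bound (20). We put $\hbar=1$, $\beta=(k_BT)^{-1}$, and write the Hamiltonian of Ref.~[7] with the anharmonic term in the site representation:
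\begin{equation}
H=\Omega_h\sum_{\bf R}a^+_{\bf R}a_{\bf R}+H_\ell+\gamma\sum_{\bf R}a^+_{\bf R}a_{\bf R}b^+_{\bf R}b_{\bf R},\qquad
H_\ell=\sum_{\bf k}\omega_{\bf k}b^+_{\bf k}b_{\bf k}.
\tag{2}
\end{equation}
The frequencies $\omega_{\bf k}$ lie in an interval $I=[\omega_1,\omega_2]$ with $\omega_1>0$ and $\Delta\omega=\omega_2-\omega_1$. Their normalized distribution $\varrho(\omega)$ in the infinite lattice is assumed only to be an integrable function. Every such function comes from a dispersion law: on a circular Brillouin zone one may define $\omega_{\bf k}$ by $\int_{\omega_1}^{\omega_{\bf k}}\varrho\,d\omega=k^2/k_{\max}^2$.

For $\beta\Omega_h\gg1$ the line shape, measured from $\Omega_h$, is the Fourier transform of
\begin{equation}
C(t)=\left\langle e^{iH_\ell t}e^{-i(H_\ell+\gamma b_0^+b_0)t}\right\rangle
=\frac1{\det\left[1+n(h_0)(1-U_t)\right]},\qquad U_t=e^{ih_0t}e^{-ih_1t},
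\tag{3}
\end{equation}
where the second equality is the trace formula for free bosons [11,13]. Here $n(\omega)=(e^{\beta\omega}-1)^{-1}$, $h_0$ is multiplication by $\omega$ in $L^2(\varrho\,d\omega)$, and $h_1=h_0+\gamma|v\rangle\langle v|$ with $v(\omega)\equiv1$. Let $q=e^{-\beta h_0}$, so that $\|q\|<1$ and $1+n(1-U_t)=(1+n)(1-qU_t)$. Since $dU_t/dt=-i\gamma e^{ih_0t}|v\rangle\langle v|e^{-ih_1t}$, differentiation gives
\begin{equation}
{\cal W}(t)\equiv i\frac{d\ln C}{dt}=\gamma\sum_{m=1}^\infty\langle v|\left(e^{-ih_1t}e^{ih_0t}q\right)^m|v\rangle .
\tag{4}
\end{equation}
The series converges uniformly in $t$. The Dyson expansion of each term contains $\varrho$ only through its integrals with exponentials, which justifies passing to the infinite lattice at fixed $t$. As in Refs.~[6,7], the shift and width are defined by the long--time limit ${\cal W}(\infty)=W=\Delta\Omega-i\Gamma$, so that $C(t)=\exp[-iWt+o(t)]$.

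To find this limit we use the following facts on rank--one perturbations of an absolutely continuous spectrum [14]. The strong limits $M_\pm$ of $e^{ih_1s}e^{-ih_0s}$ as $s\to\pm\infty$ exist, are isometries with a common range, and satisfy $h_1M_\pm=M_\pm h_0$. The operator $M_+^\dagger M_-$ is multiplication by
\begin{equation}
S(\omega)=\frac{F(\omega-i0)}{F(\omega+i0)}=1-\frac{2\pi i\gamma\varrho(\omega)}{F(\omega+i0)},\qquad
F(z)=1+\gamma\int_I\frac{\varrho(\omega)\,d\omega}{\omega-z},
\tag{5}
\end{equation}
the boundary values of $F$ being finite and nonzero almost everywhere.

Thus the $m$th term of Eq.~(4) tends to $\gamma\langle v|Y|v\rangle$ with $Y=(M_-q)^m$. We evaluate it by the commutator method of Ref.~[15]. From $[h_0,M_-]=-\gamma|v\rangle\langle v|M_-$ it follows that $[h_0,Y]$ is a finite sum $\sum_j|f_j\rangle\langle g_j|$ with trace $-m\gamma\langle v|Y|v\rangle$. Further, $e^{ih_0s}M_-e^{-ih_0s}=e^{ih_0s}e^{-ih_1s}M_-$ tends strongly to $S$ as $s\to+\infty$ and to $1$ as $s\to-\infty$. Integrating the derivative of $e^{ih_0s}Ye^{-ih_0s}$ over $s$ and using Plancherel's theorem, we obtain
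\[
\langle\phi|q^m(S^m-1)|\phi\rangle
=i\int_{-\infty}^\infty\langle\phi|e^{ih_0s}[h_0,Y]e^{-ih_0s}|\phi\rangle ds
=2\pi i\int|\phi|^2\varrho^2\sum_jf_j\bar g_j\,d\omega
\]
for every $\phi$ with bounded $|\phi|^2\varrho$. Hence $q^m(S^m-1)=2\pi i\varrho\sum_jf_j\bar g_j$ almost everywhere. The integral of the right side is $2\pi i\,{\rm Tr}[h_0,Y]$, so that
\begin{equation}
\gamma\langle v|Y|v\rangle=\frac1{2\pi im}\int_Ie^{-m\beta\omega}\left[1-S^m(\omega)\right]d\omega .
\tag{6}
\end{equation}

Let first $\gamma>0$. Then $F$ maps the upper half--plane into itself and tends to $1$ at infinity. Such a function has the representation [16]
\[
F(z)=\exp\int\frac{\xi(\omega)\,d\omega}{\omega-z},\qquad \xi(\omega)=\frac1\pi\arg F(\omega+i0)\in[0,1].
\]
Below the band $F$ is positive. Above the band it increases towards $1$ and has at most one zero $E$, the frequency of a split--off mode; we put $E=\omega_2$ if there is none. So outside $I$ the phase $\xi$ equals $1$ on $(\omega_2,E)$ and $0$ elsewhere. Comparing also the terms of order $1/z$, we have
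\begin{equation}
F(z)=\frac{E-z}{\omega_2-z}\exp\int_I\frac{\xi(\omega)\,d\omega}{\omega-z},\qquad
\gamma=\int_I\xi\,d\omega+E-\omega_2\ge\int_I\xi\,d\omega .
\tag{7}
\end{equation}
Since $S=e^{-2\pi i\xi}$, summation of Eq.~(6) over $m$ gives
\begin{align}
W&=\int_Iw\bigl(\xi(\omega),n(\omega)\bigr)\,d\omega,
\tag{8}\\
w(x,n)&=\frac1{2\pi i}\ln\left[1+n\left(1-e^{-2\pi ix}\right)\right].
\tag{9}
\end{align}
For $\gamma<0$ the same reasoning applies with $\xi=-\pi^{-1}\arg F$ and $E\le\omega_1$; one has only to replace $\gamma$ by $|\gamma|$ and $W$ by $-\overline W$.

The term of Eq.~(8) linear in $n$ is the low--temperature formula of Ref.~[7]. Equation (8) itself is the counterpart for the Hamiltonian (2) of the formulas in Refs.~[8--10], and we do not claim it as new. It was derived here because the extremal distributions found below are unbounded, so that no smoothness can be assumed.

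The advantage of the phase is that it can be prescribed freely. Take any piecewise constant $\xi$ on $I$ with values in $(0,1)$, and any $\gamma\ge\int_I\xi\,d\omega$. Then Eq.~(7) defines $E\ge\omega_2$ and a function $F=1-\gamma/z+\dots$ with positive imaginary part in the upper half--plane. This function is a finite product of powers whose exponents exceed $-1$. It therefore has the form (5), with an integrable normalized density $\varrho={\rm Im}\,F(\omega+i0)/\pi\gamma$ that is positive inside $I$.

We can now describe all the data that a given band can produce. Fix $I$, $\gamma>0$, and temperatures $T_1,\dots,T_r$ with Bose factors $n_j(\omega)$. {\it The numbers $W_1,\dots,W_r$ are the values of $W$ at these temperatures for some distribution on $I$, or a limit of such values, if and only if}
\begin{equation}
\sum_j{\rm Re}\,(\zeta_jW_j)\le\mu\gamma+\int_I\max_{0\le x\le1}\Bigl[\sum_j{\rm Re}\bigl(\zeta_jw(x,n_j(\omega))\bigr)-\mu x\Bigr]d\omega
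\tag{10}
\end{equation}
{\it for all complex $\zeta_j$ and all $\mu\ge0$.}

Necessity follows from Eqs.~(7) and (8). For sufficiency, let $P$ be the closure of the set of vectors $(y,W_1,\dots,W_r)$ obtained from piecewise constant phases with values in $(0,1)$ and numbers $y\ge\int_I\xi\,d\omega$. The set $P$ is convex, because two phases alternated in a fixed proportion on a fine partition of $I$ give, in the limit, the corresponding convex combination. Choosing a nearly maximizing $x$ on each cell of a fine partition shows that the supremum of $\sum_j{\rm Re}(\zeta_jW_j)-\mu y$ over $P$ is the integral in Eq.~(10) for $\mu\ge0$. For $\mu<0$ it is infinite. A closed convex set is the intersection of its supporting half--spaces, so Eq.~(10) means that $(\gamma,W_1,\dots,W_r)\in P$. Multiplying the approximating phases by factors that tend to $1$, we can ensure $\int_I\xi\,d\omega\le\gamma$. The preceding paragraph then supplies the distributions.

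The simplest cases of Eq.~(10) have $r=1$, $\mu=0$, and $\zeta_1=i$ or $\pm1$. For $|u|=1$ one has $|1+n(1-u)|\le1+2n$ and $|\arg[1+n(1-u)]|\le\arcsin[n/(n+1)]$, whence
\begin{align}
2\Gamma&\le\frac1\pi\int_I\ln\coth\frac{\beta\omega}2\,d\omega<\frac\pi4\,k_BT,
\tag{11}\\
|\Delta\Omega|&\le\frac1{2\pi}\int_I\arcsin\left(e^{-\beta\omega}\right)d\omega<\min\left(\frac{\Delta\omega}4,\ \frac{\ln2}4\,k_BT\right).
\tag{12}
\end{align}
The constants multiplying $k_BT$ result from extending the integrals over $(0,\infty)$. When $\gamma$ is unrestricted, neither integral can be replaced by a smaller number.

At a single temperature the conditions can be solved in closed form. Following Ref.~[7], suppose that $\beta\Delta\omega\ll1$ and replace $n(\omega)$ by a constant $n$, which need not be small. Write $w(x)=w(x,n)$, $u=e^{-2\pi ix}$, and now $q=n/(n+1)$. Then
\[
w'(x)=\frac{qu}{1-qu},\qquad \frac{d}{dx}\arg w'(x)=-2\pi\,{\rm Re}\,\frac1{1-qu}<0 .
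\]
As $x$ runs from $0$ to $1$, the derivative $w'$ goes once round a circle and its argument decreases by $2\pi$. Hence $w(x)$ traces a strictly convex closed curve. The curve lies in the lower half--plane and touches the real axis at $w(0)=w(1)=0$. We denote by $D_n$ the closed region it bounds, which is the image of the disc $|u|\le1$ under $\tilde w(u)=(2\pi i)^{-1}\ln[1+n(1-u)]$.

Each ray from the origin into the lower half--plane meets the curve once more. Any $W$ with $\Gamma>0$ can therefore be written uniquely as $W=\Delta_*w(x_*)$ with $\Delta_*>0$ and $0<x_*<1$, that is,
\begin{equation}
\Delta\Omega=\frac{\Delta_*}{2\pi}\arctan\frac{n\sin2\pi x_*}{1+2n\sin^2\pi x_*},\qquad
2\Gamma=\frac{\Delta_*}{2\pi}\ln\left[1+4n(n+1)\sin^2\pi x_*\right].
\tag{13}
\end{equation}
{\it A distribution confined to an interval of length $\Delta\omega$ that produces the given shift and width with the coefficient $\gamma>0$ exists if and only if}
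\begin{equation}
\Delta\omega\ge\Delta_*\qquad\mbox{\it and}\qquad\gamma\ge\gamma_*\equiv x_*\Delta_* .
\tag{14}
\end{equation}
Since $-\overline{w(x)}=w(1-x)$, for $\gamma<0$ the second condition becomes $|\gamma|\ge\Delta_*-\gamma_*$.

To prove the first inequality, note that by Eq.~(8) $W/\Delta\omega$ is an average of points of the curve, and so belongs to $D_n$. The ray through $W$ leaves $D_n$ at $W/\Delta_*$. Hence $\Delta\omega\ge\Delta_*$, and by strict convexity equality requires $\xi\equiv x_*$ on $I$.

For the second inequality we count zeros, as is usual in moment problems [16]. The tangent at $w(x_*)$ does not pass through the origin, so $w(x_*)$ and $w'(x_*)$ are linearly independent over the reals. Let $\Lambda$ be the real--linear function with $\Lambda(w(x_*))=x_*$ and $\Lambda(w'(x_*))=1$, and put $\chi(x)=x-\Lambda(w(x))$. Then
\[
\chi(0)=\chi(x_*)=\chi'(x_*)=0,\qquad\chi(1)=1 .
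\]
By Rolle's theorem $\chi'$ has another zero $x_0\in(0,x_*)$. The zeros of $\chi'$ are the intersections of the straight line $\Lambda=1$ with the circle traced by $w'$. So $x_0$ and $x_*$ are its only zeros, and it changes sign at both. As $\chi(1)>\chi(x_*)$, the function $\chi$ increases on $(0,x_0)$, decreases on $(x_0,x_*)$ and increases on $(x_*,1)$. Consequently
\begin{equation}
\Lambda(w(x))\le x,\qquad0\le x\le1 .
\tag{15}
\end{equation}
Integration over the band gives $\gamma_*=\Lambda(W)\le\int_I\xi\,d\omega\le\gamma$.

Conversely, let Eq.~(14) hold. Take a band with $\omega_2-\omega_1=\Delta_*$, the constant phase $x_*$, and $E=\omega_2+\gamma-\gamma_*$. Then $W=\Delta_*w(x_*)$, and Eq.~(7) yields
\begin{equation}
\varrho_*(\omega)=\frac{\sin\pi x_*}{\pi\gamma}\,\frac{E-\omega}{(\omega-\omega_1)^{x_*}(\omega_2-\omega)^{1-x_*}} .
\tag{16}
\end{equation}
This completes the proof. For $E=\omega_2$ the distribution (16) attains both thresholds at once.

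If both inequalities (14) are strict, $\varrho$ can even be chosen positive on the whole interval of length $\Delta\omega$. Take $\xi=x$ on a part of length $\Delta'$ and $\xi=\epsilon$ on the rest. By the implicit function theorem, the equation $\Delta'w(x)+(\Delta\omega-\Delta')w(\epsilon)=W$ has a solution $(\Delta',x)$ near $(\Delta_*,x_*)$ for small $\epsilon>0$, and $\int_I\xi\,d\omega$ is then close to $\gamma_*$.

{\it The conditions (14) remain necessary for a band of any width, provided they are evaluated with a constant $n\ge n(\omega_1)$.} Indeed, for $n'\le n$ and $0<x<1$ the point $u'=1-(n'/n)(1-e^{-2\pi ix})$ lies in the unit disc, and $w(x,n')=\tilde w(u')\in D_n$. The function
\[
\frac12-\frac1\pi\arg(1-u)-\Lambda(\tilde w(u))
\]
is bounded and harmonic in the disc, with boundary values $\chi\ge0$. Its value at $u'$, which is $x-\Lambda(w(x,n'))$, is therefore nonnegative. These are the two properties used in the proof of necessity.

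At low temperatures $w\simeq(n/\pi)e^{-i\pi x}\sin\pi x$, and the thresholds become
\begin{equation}
\Delta_*=\frac{\pi(\Delta\Omega^2+\Gamma^2)}{n\Gamma},\qquad
\gamma_*=\frac{\Delta\Omega^2+\Gamma^2}{n\Gamma}\,{\rm arccot}\frac{\Delta\Omega}\Gamma .
\tag{17}
\end{equation}
If in addition the coupling is weak, substitution of Eq.~(1) gives $\Delta_*=\eta_{\rm eff}$ and $\gamma_*=\gamma$, while the distribution (16) with $E=\omega_2$ tends to a rectangular one. Thus Eq.~(14) is the exact form of the inequality of Ref.~[7].

We turn to the information contained in the whole temperature dependence, with no assumption on $\beta\Delta\omega$. Substituting $\varepsilon=m\omega$ in Eq.~(6) and summing, we obtain
\begin{equation}
2\pi iW=\int_0^\infty e^{-\beta\varepsilon}\Phi(\varepsilon)\,d\varepsilon,\qquad
\Phi(\varepsilon)=\sum_{m=1}^\infty\frac{1-S^m(\varepsilon/m)}{m^2},
\tag{18}
\end{equation}
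where $S=1$ outside the band. The function $\Phi$ is bounded and independent of $\beta$. By analyticity and the uniqueness of the Laplace transform, the values of $W$ on any temperature interval determine $\Phi$ almost everywhere. Let $\omega_0>0$ be any frequency below the band. On $(0,2\omega_0)$ one has $\Phi=1-S$. On $(2^j\omega_0,2^{j+1}\omega_0)$ the terms with $m\ge2$ involve $S$ only below $2^j\omega_0$. So $S$ is recovered step by step; this is a nonlinear analogue of recovering a phonon spectrum from the specific heat [17]. By Eq.~(5), $S\ne1$ almost exactly where $\varrho>0$, the exceptions forming a null set. Hence {\it the temperature dependence of the shift and width determines the edges and gaps of the low--frequency spectrum.}

Suppose now that $\varrho>0$ almost everywhere on $I$. For either sign of $\gamma$, define $\xi\in(0,1)$ on $I$ by $S=e^{-2\pi i\xi}$, and put
\[
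G(z)=\frac1{\omega_2-z}\exp\int_I\frac{\xi(\omega)\,d\omega}{\omega-z}.
\]
This function is fixed by the data. For $\gamma>0$, Eq.~(7) reads $F=(E-z)G$ and $\gamma=E-\omega_2+\int_I\xi\,d\omega$. For $\gamma<0$ the exponent of $F$ has the density $\xi-1$ on $I$ and $-1$ on $(E,\omega_1)$, which leads to the same two equalities with $E\le\omega_1$. Taking imaginary parts, we find that {\it any two lattices with the same shift and width on a temperature interval are related by}
\begin{equation}
\gamma'=\gamma+E'-E,\qquad
\varrho'(\omega)=\frac\gamma{\gamma'}\,\frac{E'-\omega}{E-\omega}\,\varrho(\omega).
\tag{19}
\end{equation}
{\it Conversely, if the first lattice has a split--off mode, every $E'\notin(\omega_1,\omega_2)$ gives a lattice with the same shift and width at all temperatures.}

For the converse, observe that $F(E)=0$ makes $\nu(\omega)=\gamma\varrho(\omega)/(E-\omega)$ a probability density. Then $\gamma'=\int(E'-\omega)\nu\,d\omega$, so $\varrho'$ is nonnegative and normalized. Its function (5) is
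\[
1+\int_I\frac{(E'-\omega)\nu(\omega)}{\omega-z}\,d\omega=(E'-z)\int_I\frac{\nu(\omega)\,d\omega}{\omega-z}.
\]
The real factor $E'-\omega$ cancels in $S$, and $W$ does not depend on $E'$.

A split--off mode exists for any $\gamma\ne0$ when $\varrho$ has nonzero limits at the band edges, since the integral in $F$ then diverges there. This is the case for a planar lattice with parabolic band extrema. The coefficient $\gamma'$ can then be arbitrarily large, and it can have either sign. The situation resembles that of phase--equivalent potentials [18]. The members of the family (19) differ in the rest of the absorption profile. Its centre of gravity is
\[
{\cal W}(0)=\gamma\int_I n\varrho\,d\omega=\frac1\pi\int_I(E-\omega)\,n(\omega)\,{\rm Im}\,G(\omega+i0)\,d\omega,
\]
which increases strictly with $E$. Hence this one further number, at one temperature, fixes both $\gamma$ and $\varrho$.

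The approach of ${\cal W}(t)$ to its limit is not uniform in $\varrho$. One might therefore expect a sharply peaked distribution to evade the restriction $W\in\Delta\omega D_n$ for a long time. This does not happen. Let $\varrho$ now be any probability measure on $I$, so that finite islands and disordered layers are included through their local spectral density. Put $n=n(\omega_1)$, and let $J$ be the least nonnegative integer with $2^J\ge\Delta\omega t/2\pi$. {\it For all real $\gamma$, all $t>0$ and all integers $p\ge1$,}
\begin{equation}
{\rm dist}\bigl(i\ln C(t),\,2\pi KD_n\bigr)\le n(1+2n)|\gamma|t\,3^{-p},\qquad
K=\frac{\Delta\omega t}{2\pi}+2+p(2J+1).
\tag{20}
\end{equation}

The proof rests on the fact that oscillations from the band $I$, observed for a time $t$, span about $\Delta\omega t/2\pi$ dimensions [19]. We use a Fourier basis with a correction of low rank, as in Ref.~[20]. Let $d=2\pi/t$ and $\lambda_k=\omega_1+kd$. For $\omega\in I$, the coefficient of $e^{i\lambda_ks}$ in the Fourier series of $e^{i\omega s}$ on $0<s<t$ is
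\[
\frac{e^{i(\omega-\omega_1)t}-1}{it\,(\omega-\lambda_k)} .
\]
We keep unchanged the terms whose $\lambda_k$ is at a distance less than $d$ from $I$; there are at most $\Delta\omega/d+2$ of them. The others are divided into $2J+1$ groups. On each side of the band we take the distances in $[2^jd,2^{j+1}d)$, $0\le j<J$, and the last group contains all larger distances.

In each of the first $2J$ groups we expand $(\omega-\lambda_k)^{-1}$ in powers of $(\lambda_k-\lambda^c)/(\omega-\lambda^c)$, where $\lambda^c$ is the midpoint of the corresponding frequency interval. In the last group we expand in powers of $(\omega-\omega^c)/(\lambda_k-\omega^c)$, where $\omega^c$ is the centre of $I$. All these ratios are at most $1/3$ in modulus. Keeping $p$ terms thus gives a relative error of at most $3^{-p}$ in each coefficient. By Parseval's identity,
\begin{equation}
e^{i\omega s}=\sum_{k\le K}\alpha_k(\omega)\psi_k(s)+\delta(\omega,s),\qquad
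\int_0^t|\delta(\omega,s)|^2ds\le9^{-p}t\quad(\omega\in I),
\tag{21}
\end{equation}
with at most $K$ bounded functions $\alpha_k$ and square--integrable functions $\psi_k$.

Let $c=[n(h_0)/n]^{1/2}$, so that $\|c\|\le1$. Then $C^{-1}=\det(1+nX)$ with
\[
X=c(1-U_t)c=i\gamma\int_0^tc\,e^{ih_0s}|v\rangle\langle v|e^{-ih_1s}c\,ds,\qquad\|X\|\le2 .
\]
Let $Q$ be the orthogonal projector onto the span of the vectors $c\alpha_k$. By Eq.~(21) and the Schwarz inequality, the trace norm of $(1-Q)X$ is at most $|\gamma|t\,3^{-p}$. Put $B=Q+\theta^{1/2}(1-Q)$ for $0\le\theta\le1$. The operator
\[
1-BXB=1-(Bc)(Bc)^\dagger+(Bc)U_t(Bc)^\dagger
\]
is a contraction, because $\|Bc\|\le1$ and $U_t$ is unitary. Hence the Hermitian part of $BXB$ is nonnegative and $\|(1+nBXB)^{-1}\|\le1$. The identity $(1+nB^2X)^{-1}=1-nB(1+nBXB)^{-1}BX$ bounds the norm of its left side by $1+2n$. Since $\det(1+nBXB)=\det(1+nB^2X)$, it follows that
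\[
\left|\frac d{d\theta}{\rm Tr}\ln(1+nBXB)\right|=n\left|{\rm Tr}\left[(1+nB^2X)^{-1}(1-Q)X\right]\right|\le n(1+2n)|\gamma|t\,3^{-p}.
\]
At $\theta=1$ the quantity $-i\,{\rm Tr}\ln(1+nBXB)$ equals $i\ln C(t)$. At $\theta=0$ it equals $2\pi\sum_j\tilde w(u_j)$, where the $u_j$ are the eigenvalues of a contraction on the range of $Q$. There are at most $K$ of them, and $D_n$ is convex and contains $0$, so this sum lies in $2\pi KD_n$. This proves Eq.~(20).

Choosing the least $p$ with $3^p\ge1+|\gamma|t$, we have $2\pi K=\Delta\omega t+O(\ln^2t)$ uniformly in $\varrho$. In particular,
\begin{equation}
|C(t)|\ge e^{-n(1+2n)}\,(1+2n)^{-\Delta\omega t/2\pi-O(\ln^2t)} .
\tag{22}
\end{equation}
In the narrow--band limit the leading exponent is attained by the distribution (16) with $x_*=1/2$.

As an application, consider $^{13}$C$^{16}$O$_2$ diluted in the $^{12}$C$^{16}$O$_2$ monolayer on NaCl(100) [21]. According to Ref.~[7], the measurements up to $80$~K are approximated by
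\begin{equation}
\Delta\Omega=0.52\,n(\omega_\ell)\ {\rm cm}^{-1},\qquad2\Gamma=0.61\,n(\omega_\ell)\ {\rm cm}^{-1},\qquad\omega_\ell=41\ {\rm cm}^{-1}.
\tag{23}
\end{equation}
We take this fit at face value. The low--temperature thresholds (17) are then $\Delta_*=3.7$~cm$^{-1}$ and $\gamma_*=0.63$~cm$^{-1}$. At $80$~K, however, $n(\omega_\ell)=0.917$, which is not small. There $\Delta\Omega=0.477$~cm$^{-1}$ and $2\Gamma=0.559$~cm$^{-1}$, and Eq.~(13) gives $x_*=0.098$. In the narrow--band approximation we thus obtain, for every dispersion law,
\begin{equation}
\Delta\omega\ge7.0\ {\rm cm}^{-1},\qquad\gamma\ge0.69\ {\rm cm}^{-1}\quad\mbox{or}\quad\gamma\le-6.3\ {\rm cm}^{-1}.
\tag{24}
\end{equation}
That approximation has little effect on the first limit. A band centred at $\omega_\ell$ with $\Delta\omega\le7$~cm$^{-1}$ has $n(\omega)\le1.04$, and Eq.~(13) with $n=1.04$ gives $\Delta_*>6.5$~cm$^{-1}$. Hence $\Delta\omega>6.5$~cm$^{-1}$ in any case for a band so centred.

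The values $\gamma=0.78$~cm$^{-1}$ and $\Delta\omega=11$~cm$^{-1}$ proposed in Ref.~[7] satisfy Eq.~(24). The rectangular distribution of width $3.8$~cm$^{-1}$ used there to compute the line cannot reproduce the values (23) at $80$~K for any $\gamma$.

To sum up, at one temperature the shift and width bound the band width and the anharmonicity from below, and for a narrow band they imply nothing more about these two parameters. Their temperature dependence determines the band and the phase, and the centre of gravity of the profile completes the reconstruction. These statements concern the Hamiltonian (2), with one low--frequency mode per molecule. Dispersion of the high--frequency mode and damping by the substrate are not included, and we have not studied the sensitivity of the inversion (18) to experimental error.

\vspace{5mm}

{\small
\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
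\item C. B. Harris, R. M. Shelby, and P. A. Cornelius, Phys. Rev. Lett. {\bf 38}, 1415 (1977).
\item B. N. J. Persson and R. Ryberg, Phys. Rev. B {\bf 32}, 3586 (1985).
\item A. I. Volokitin, Surf. Sci. {\bf 224}, 359 (1989).
\item D. C. Langreth and M. Persson, Phys. Rev. B {\bf 43}, 1353 (1991).
\item B. N. J. Persson, F. M. Hoffmann, and R. Ryberg, Phys. Rev. B {\bf 34}, 2266 (1986).
\item V. M. Rozenbaum and I. V. Kuzmenko, arXiv:cond-mat/9906293.
\item I. V. Kuzmenko and V. M. Rozenbaum, arXiv:cond-mat/9909374.
\item I. S. Osad'ko, Usp. Fiz. Nauk {\bf 128}, 31 (1979).
\item D. Hsu and J. L. Skinner, J. Chem. Phys. {\bf 81}, 1604 (1984).
\item R. Schmidt, M. Knap, D. A. Ivanov, J.-S. You, M. Cetina, and E. Demler, Rep. Prog. Phys. {\bf 81}, 024401 (2018).
\item I. Klich, in {\it Quantum Noise in Mesoscopic Physics}, ed. Yu. V. Nazarov (Kluwer, 2003).
\item E. A. Muljarov and R. Zimmermann, Phys. Rev. Lett. {\bf 93}, 237401 (2004).
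\item M. Drescher, M. Salmhofer, and T. Enss, arXiv:2403.13582.
\item D. R. Yafaev, {\it Mathematical Scattering Theory: General Theory} (AMS, 1992), Ch. 6.
\item R. W. Carey and J. D. Pincus, J. Funct. Anal. {\bf 19}, 50 (1975).
\item M. G. Krein and A. A. Nudelman, {\it The Markov Moment Problem and Extremal Problems} (AMS, 1977).
\item E. W. Montroll, J. Chem. Phys. {\bf 10}, 218 (1942); N.-X. Chen, Phys. Rev. Lett. {\bf 64}, 1193 (1990).
\item V. Bargmann, Rev. Mod. Phys. {\bf 21}, 488 (1949).
\item H. J. Landau and H. O. Pollak, Bell Syst. Tech. J. {\bf 41}, 1295 (1962).
\item Z. Zhu, S. Karnik, M. B. Wakin, M. A. Davenport, and J. Romberg, IEEE Trans. Signal Process. {\bf 66}, 5887 (2018).
\item J. Heidberg, E. Kampshoff, R. K\"uhnemuth, O. Sch\"onek\"as, and M. Suhren, J. Electron Spectrosc. Relat. Phenom. {\bf 54/55}, 945 (1990).
\end{enumerate}
}

\end{document}
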